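\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{xxthm}{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Isovariant maps via monotone class functions]{The isovariant Borsuk--Ulam conjecture for large simple groups via monotone class functions}
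\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wasserman conjectured that an isovariant map $V\to W$ between representations of a finite group $G$ forces $\dim V-\dim V^G\leq \dim W-\dim W^G$, and he reduced this conjecture to simple groups. In this article, we prove it for all but finitely many finite simple groups, including every alternating group and every group $\mathrm{PSL}_n(q)$. We translate the problem into one about averages of a class function over subgroups. The main tool is an inequality which carries information from a nilpotent subgroup to the elements that normalise it.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background}
A continuous equivariant map is \textbf{isovariant} if it preserves the stabiliser of every point. Following Wasserman \cite{Was91}, a finite group $G$ is a \textbf{Borsuk--Ulam group} if the existence of an isovariant map $V\to W$ between finite-dimensional real $G$-representations implies that
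\[
\dim V-\dim V^G\leq \dim W-\dim W^G.
\]
For groups of prime order, this is the classical Borsuk--Ulam theorem. Wasserman showed that Borsuk--Ulam groups are closed under extensions, so that they include the solvable groups, and he proposed the following.

\begin{conjecture*}[Wasserman]
Every finite group is a Borsuk--Ulam group.
\end{conjecture*}

It suffices to treat simple groups. Wasserman proved the conjecture for groups satisfying the \emph{prime condition}: for each element, the reciprocals of the primes dividing its order sum to at most one. This covers $A_n$ for $n\leq 11$, but it fails as soon as there is an element of order $30$. Nagasaki and Ushitaki \cite{NU13} replaced it with a condition on the M\"obius function of the poset of cyclic subgroups, and so treated $\mathrm{PSL}_2(q)$. Sumi \cite{Sumi1,Sumi2} found more flexible criteria and verified them for further groups of small Lie rank and for alternating groups of small degree. As far as we know, the conjecture was open for all alternating groups of large degree, and for all groups of Lie type of large rank.

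Our main tool resembles an idea from a different part of equivariant topology. In \cite{Ait26}, Aitken studies equivariant operads by reducing topological questions to the subgroup structure and representation theory of $G$. In \cite[\S4]{Ait26}, extending an argument of Xia, Aitken obtains obstructions by restricting to small non-abelian subgroups which have an abelian normal subgroup $H$ of prime index. In such a group, a universe which is complete on $H$ is forced to be complete on certain subgroups not contained in $H$. We prove numerical analogues of this phenomenon in Lemma \ref{lem:primeIndex} and Proposition \ref{prop:coset}. They relate the fixed point dimensions of cyclic subgroups in ways that cannot be seen inside any one cyclic group, and this is what we use in place of the prime condition.

\subsection*{Results of this paper}
Our main result is the following. Its deduction from the results below uses the classification of finite simple groups.

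\begin{xxthm}[Corollary \ref{cor:main}]\label{intro:main}
All but finitely many finite simple groups are Borsuk--Ulam groups. Consequently, there is a finite list of simple groups such that every finite group with no composition factor on the list is a Borsuk--Ulam group.
\end{xxthm}

For two of the infinite families, there are no exceptions at all.

\begin{xxthm}[Theorem \ref{thm:alternating}]\label{intro:alt}
For every $n$, the alternating group $A_n$ and the symmetric group $\Sigma_n$ are Borsuk--Ulam groups.
\end{xxthm}

\begin{xxthm}[Theorem \ref{thm:linear}]
For every $n$ and every prime power $q$, the groups $\GL_n(q)$, $\SL_n(q)$ and $\mathrm{PSL}_n(q)$ are Borsuk--Ulam groups.
\end{xxthm}

The other groups of Lie type are treated in Theorems \ref{thm:largeField} and \ref{thm:classical}. We emphasise that we do not prove the full conjecture, and that we have not computed the finite list in Theorem \ref{intro:main}. By Theorem \ref{intro:alt}, the full conjecture is equivalent to the statement that finite Borsuk--Ulam groups are closed under passage to subgroups.

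\subsection*{Notation and Conventions}
All groups are finite, apart from algebraic groups, which are written in bold. For a function $\psi$ on $G$ and a non-empty subset $X\subseteq G$, we write $\psi(X)$ for the \emph{mean} of $\psi$ over $X$. For a prime $r$, we write $x=x_rx_{r'}$ for the decomposition of an element into its $r$-part and $r'$-part, and we use the same subscripts for nilpotent groups and integers. The functions of M\"obius and Euler are $\mu$ and $\varphi$. We set
\[
\Lambda=\prod_{r\mid |G|}\frac{r}{r-1},
\]
and recall that $\Lambda=O(\log\log|G|)$. Implied constants are absolute. Our reference for groups of Lie type is \cite{Car85}.

\section{Isovariant maps and monotone class functions}

We begin by translating the problem into group theory. The comparison of fixed point dimensions in Proposition \ref{prop:translation} also underlies \cite{Was91,NU13,Sumi1}.

\subsection{Monotone class functions}

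\begin{definition}
A class function $\psi:G\to\R$ is \textbf{monotone} if $\psi(1)=0$, the value $\psi(x)$ depends only on $\gen{x}$, and $\psi(K)\leq\psi(H)$ whenever $K\unlhd H\leq G$ has prime index. We write $h(x)=\psi(\gen{x})$. The group $G$ is \textbf{positive} if $\psi(G)\geq0$ for every monotone $\psi$.
\end{definition}

\begin{proposition}\label{prop:translation}
Every positive group is a Borsuk--Ulam group.
\end{proposition}
\begin{proof}
Given an isovariant map $V\to W$, let $\chi=\chi_W-\chi_V$, and let $\psi(x)$ be the mean of $\chi(1)-\chi$ over the generators of $\gen{x}$. For every subgroup $H$,
\[
\psi(H)=(\dim W-\dim W^H)-(\dim V-\dim V^H).
\]
If $K\unlhd H$ has prime index, then $V^K\to W^K$ is $H/K$-isovariant, and the Borsuk--Ulam theorem for $H/K$ says that $\psi(K)\leq\psi(H)$. Thus $\psi$ is monotone, and $\psi(G)\geq0$ is the desired inequality.
\end{proof}

Monotone functions may be restricted to subgroups, inflated from quotients, and averaged over automorphisms. For $K\leq G$, the \textbf{relative function}
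\[
\psi_K(xK)=\psi(xK)-\psi(K)
\]
is monotone on $N_G(K)/K$. Hence $\psi(K)\leq\psi(H)$ whenever $K\unlhd H$ and $H/K$ is positive. It follows that positive groups are closed under quotients and extensions, and that they include all solvable groups.

Part (1) of the next lemma adapts the argument of Uchida \cite{Uch75} and van der Waall \cite{vdW75} for Dedekind zeta functions.

\begin{lemma}\label{lem:basic}
Let $\psi$ be monotone on $G$ and let $r$ be a prime.
\begin{enumerate}
\item If $K\leq H\leq G$ and $H$ is solvable, then $0\leq\psi(K)\leq\psi(H)$.
\item On an $r$-subgroup $P$ we have $\psi=\chi(1)-\chi$, where $\chi$ is a non-negative combination of non-trivial irreducible characters, and $\chi(1)=\psi(P)$. In particular, $0\leq\psi\leq2\psi(P)$ on $P$, and $\sqrt\psi$ is subadditive on $P$.
\item If an $r$-element $\sigma$ normalises a solvable subgroup $K$, then
\[
\psi(K)\leq\psi(K\gen\sigma)\leq\psi(\sigma K)\leq\tfrac{r}{r-1}\,\psi(K\gen\sigma).
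\]
\item If $x$ has order $k$, then $\frac{\varphi(k)}{k}\psi(x)=\sum_{d\mid k}\frac{\mu(d)}{d}h(x^d)$. Hence $|\psi(x)|\leq\Lambda^2h(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda\neq1$ be a linear character of $r$-power order of a subgroup $L$. Let $L_0$ be its kernel, and let $L_1/L_0$ be the subgroup of order $r$ in $L/L_0$. The Galois conjugates of $\lambda$ have equal inner products with $\psi|_L$, and these sum to $\psi(L_0)-\psi(L_1)$. Thus $\gen{\psi|_L,\lambda}\leq0$. Since $r$-groups are monomial, this gives the first claim of (2). Subadditivity holds because $\chi$ is positive definite.

For (1), we may assume that $K$ is maximal in $H$. After passing to a relative function, we may assume that it is core-free. Then $H=E\rtimes K$ with $E$ elementary abelian, and $\ind_K^H1-1$ is a sum of characters induced from linear characters of prime order, one for each $K$-orbit of non-trivial characters of $E$. Hence $\psi(K)-\psi(H)\leq0$.

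Part (3) is clear if $\sigma\in K$. Otherwise it follows from (1) and the identity $\psi(K\gen\sigma)=\frac1r\psi(K\gen{\sigma^r})+\frac{r-1}{r}\psi(\sigma K)$. Part (4) is M\"obius inversion, together with $0\leq h(x^d)\leq h(x)$.
\end{proof}

\subsection{Passing from a normal subgroup to a coset}
For the rest of this section, $\psi$ is monotone on $G$.

\begin{lemma}\label{lem:primeIndex}
Let $D\leq G$ be abelian, let $D'\leq D$ have prime index $r$, and let $A$ be an abelian subgroup normalised by $D$. Suppose that $xA$ consists of conjugates of $x$ for every $x\in D\setminus D'$. Then, for every $L\leq AD'$,
\[
\psi(D)\geq\tfrac1r\psi(D')+\left(1-\tfrac1r\right)\psi(L).
\]
\end{lemma}
\begin{proof}
Each non-trivial coset of $D'$ in $D$ contains an $r$-element $x$. By Lemma \ref{lem:basic}, we have $\psi(xD')=\psi(xAD')\geq\psi(AD')\geq\psi(L)$.
\end{proof}

\begin{proposition}\label{prop:coset}
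If $\sigma\in G$ normalises a nilpotent subgroup $A$, then $\psi(A)\leq\Lambda^2h(y)$ for some $y\in\sigma A$.
\end{proposition}
\begin{proof}
Let $B$ be a nilpotent subgroup normalised by $\sigma$, let $r$ be a prime, and let $C=C_{B_{r'}}(\sigma_r)$. For $g\in\sigma_rB_r$, coprimality implies that the map $B_{r'}\times C\to gB_{r'}$ given by $(b,c)\mapsto b^{-1}gcb$ is onto, with all fibres of size $|C|$. Therefore
\[
\psi(B)\leq\psi(\sigma_rB)=\psi(\sigma_rB_rC)\leq\tfrac r{r-1}\psi(B_r\gen{\sigma_r}\times C),
\]
and the last group is again nilpotent and normalised by $\sigma$. Starting from $A$, we make this replacement once for each prime. We obtain a nilpotent group $A'\gen\sigma$, where $A'$ is its intersection with $A$, such that $\psi(A)\leq\Lambda\psi(A'\gen\sigma)$.

Next, let $K$ be an $r'$-subgroup of $A'\gen\sigma$. By Lemma \ref{lem:basic}(3), there is some $y_r\in\sigma_rA'_r$ with
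\[
\psi(A'_r\gen{\sigma_r}\times K)\leq\psi(\sigma_rA'_rK)\leq\psi(y_rK)\leq\tfrac r{r-1}\psi(\gen{y_r}\times K).
\]
We replace the Sylow subgroups of $A'\gen\sigma$ by cyclic groups in this way, one at a time, and take $y=\prod_ry_r$.
\end{proof}

\begin{lemma}\label{lem:factor}
Suppose that $x_r=z_1\cdots z_c$, where the $z_i$ lie in a common $r$-subgroup of $C_G(x_{r'})$. Then $h(x)\leq2c^2\max_ih(x_{r'}z_i)$.
\end{lemma}
\begin{proof}
Let $K=\gen{x_{r'}}$. Lemma \ref{lem:basic}(2), applied to $\psi_K$, gives $\psi(x_rK)\leq c^2\max_i\psi(z_iK)$. Now apply Lemma \ref{lem:basic}(3) to both sides.
\end{proof}

\section{Symmetric and alternating groups}

We will show that a monotone function is non-negative on a full cycle. Let $c$ be a $k$-cycle. Let $\psi$ be monotone on $\Sigma_k$ if $k$ is even, or on $A_k$ if $k$ is odd, and assume that $\psi$ depends only on cycle type. For $d\mid k$, put $F(d)=h(c^d)$.

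\begin{lemma}\label{lem:cycle}
Let $d$ be an odd divisor of $k$, and let $p$ be an odd prime dividing $k$ but not $d$. Then
\begin{equation}\label{eq:odd}
F(d)\geq\tfrac1pF(dp)+\left(1-\tfrac1p\right)F(p).
\end{equation}
If $k$ is even, then also
\begin{equation}\label{eq:even}
F(2d)\geq\tfrac1pF(2dp)+\left(1-\tfrac1p\right)\frac{F(2)+F(2k_p)}{2}.
\end{equation}
\end{lemma}
\begin{proof}
For an odd number $t\geq3$, choose integers $u_1,\dots,u_t$ which are all $1$ modulo $k_2$, and which are $1,1,-2,1,-1,\dots,1,-1$ modulo $k_{2'}$. They are prime to $k$, and their sum is divisible by $k_{2'}$.

For \eqref{eq:odd}, write $c^p=\gamma_1\cdots\gamma_p$ as a product of disjoint cycles. Let $E=\prod_i\gen{\gamma_i}$, and let $A\leq E$ consist of the elements whose exponents sum to zero. Put $D=\gen{c^d}$ and $D'=\gen{c^{dp}}$. Each $x\in D\setminus D'$ permutes the $\gamma_i$ transitively, so $xA$ is the set of $E$-conjugates of $x$. Taking $t=p$, the element $w=\prod_i\gamma_i^{u_i}$ has the cycle type of $c^p$. Moreover, $w_{2'}\in A$ and $w_2=(c^p)_2\in D'$. Now apply Lemma \ref{lem:primeIndex} with $L=\gen w$.

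For \eqref{eq:even}, put $t=k_p$ and $k=2tm$. Identify the $k$ points with $\Z/t\times B$, where $B=\Z/m\times\Z/2$, so that $c^2$ is translation by $(1,1,0)$. Let $z$ negate the first coordinate, and let $L_0=\gen z\times\gen{c^{2t}}$. Applying Lemma \ref{lem:primeIndex} to $\gen{c^{2t}}\leq L_0$, with $A=\gen{c_p}$ and $L=\gen{c^2}$, gives
\[
\psi(L_0)\geq\tfrac12\left(F(2t)+F(2)\right).
\]
Now let $E=B^t$ act by a translation on each block $\{i\}\times B$, and let $A\leq E$ be the sum-zero subgroup. Put $D=\gen{c^{2d}}$ and $D'=\gen{c^{2dp}}$. As before, $xA$ consists of conjugates of $x$ for $x\in D\setminus D'$. Let $z'\in E$ translate all blocks but one by $(0,1)$, and let $w\in E$ translate the $i$th block by $(u_i,0)$. Then $z'$ and $w_{2'}$ lie in $A$, and $w_2\in D'$, so $L=\gen{z'}\times\gen w$ lies in $AD'$. Both $L$ and $L_0$ have $t-1$ free orbits, and two orbits of size $m$ on which the first factor acts trivially. They are therefore conjugate, and Lemma \ref{lem:primeIndex} gives \eqref{eq:even}.
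\end{proof}

\begin{proposition}\label{prop:cycle}
In the above situation, $\psi(c)\geq0$.
\end{proposition}
\begin{proof}
Let $R$ be the product of the odd primes dividing $k$, and let $\omega$ be their number. If $\omega\leq1$, then the claim follows from Lemma \ref{lem:basic}(4), since $\frac12+\frac13<1$. So assume that $\omega\geq2$, let $P$ be the largest prime dividing $R$, and put $\theta=\varphi(R)/R$. The claim is clear if $F(1)=0$, so we may scale to have $F(1)=1$. In this proof, $p$ ranges over the primes dividing $R$.

Let $M=F(r)$ be the largest of the numbers $F(p)$. For $1<d\mid R$, put $\delta(d)=M-F(d)\in[0,1]$, and let $\delta^*=\max_p\delta(p)$. By \eqref{eq:odd}, we have $\delta(d)-\delta^*\leq(\delta(dp)-\delta^*)/p$ for $p\nmid d$, and iterating gives $\delta(d)\leq\delta^*+d/R$. Since $\delta(r)=0$, the same inequality \eqref{eq:odd} gives $\delta(p)\leq\delta(pr)/r\leq\delta^*/3+P/R$ for $p\neq r$. Hence $\delta^*\leq3P/(2R)$, and
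\[
\delta(d)\leq(\tfrac32P+d)/R.
\]
If $k$ is even, put $\varepsilon(d)=F(2)-F(2d)\in[0,1]$ for odd $d\mid k$, and let $\varepsilon^*=\max_p\varepsilon(k_p)$. Iterating \eqref{eq:even} gives $\varepsilon(d)\leq\varepsilon^*/2+\gcd(d,R)/R$. Hence $\varepsilon^*\leq2P/R$, and
\[
\varepsilon(d)\leq(P+d)/R\qquad\text{for }d\mid R.
\]
If $k$ is odd, put $\varepsilon=0$.

Let $\Delta_+$ be the sum of $\delta(d)/d$ over the divisors $d>1$ of $R$ with $\mu(d)=1$, and let $\Delta_-$ be the sum of $\varepsilon(d)/d$ over those with $\mu(d)=-1$. Then
\[
\sum_{d\mid R}\frac{\mu(d)}dF(d)\geq1-M(1-\theta)-\Delta_+\geq\theta-\Delta_+,
\qquad
\sum_{d\mid R}\frac{\mu(d)}dF(2d)\leq\theta+\Delta_-,
\]
where the second sum is only present for even $k$. By Lemma \ref{lem:basic}(4), it suffices to show that $R(2\Delta_++\Delta_-)\leq\varphi(R)$.

If $\omega=2$, then $P\geq5$. Using $\delta(R)\leq1$, the left side is at most $5+P/3\leq2(P-1)\leq\varphi(R)$. If $\omega\geq3$, then $P\geq7$, and the left side is at most
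\begin{align*}
3P\left((\tfrac43)^\omega-1\right)+3\cdot2^{\omega-1}&\leq(P-1)\left(\tfrac72\left((\tfrac43)^\omega-1\right)+2^{\omega-2}\right)\\
&\leq2\cdot4^{\omega-2}(P-1)\leq\varphi(R).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:alternating}
The groups $A_n$ and $\Sigma_n$ are positive for all $n$.
\end{theorem}
\begin{proof}
It suffices to treat $A_n$, and we use induction on $n$. Let $\psi$ be monotone on $A_n$. Partition $A_n$ according to the orbit $X$ of the point $1$ under a permutation, and fix a non-empty part. The pointwise stabiliser $K$ of $X$ is a smaller alternating group, so $\psi(K)\geq0$. The function $\psi_K$ is monotone on the group $\Gamma$ induced on $X$ by its setwise stabiliser, and $\Gamma$ is symmetric or alternating. Our part is the union of the cosets of $K$ which map to full cycles in $\Gamma$. If $|X|$ is odd, we restrict $\psi_K$ to the alternating group and average it under the symmetric group, which does not change its sum over the full cycles. By Proposition \ref{prop:cycle}, this sum is non-negative. Thus the mean of $\psi$ over our part is at least $\psi(K)\geq0$.
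\end{proof}

\section{Linear groups}

We now replace cycles by invariant subspaces. For $x\in\GL_k(q)$, put
\[
c(x)=d\prod_{i=1}^{l-1}(1-q^{di})
\]
if the characteristic polynomial of $x$ is a power of an irreducible polynomial of degree $d$ and $x$ has $l$ Jordan blocks. Otherwise, put $c(x)=0$. This is Green's formula \cite{Gre55} for the virtual character $R_T(1)$ of a Singer torus $T$, and its mean over $\GL_k(q)$ is $1$. For a class function $\chi$ on the unipotent elements of $\GL_m(Q)$, define
\[
\mathcal P_m(\chi)=\frac{Q^m-1}{|\GL_m(Q)|}\sum_{u\text{ unipotent}}c(u)\chi(u),
\]
so that $\mathcal P_m(1)=1$. Let $N_j$ be the unipotent radical of the parabolic subgroup of type $(m-j,1,\dots,1)$, and let $\theta_j$ be the character of $N_j$ obtained from a non-degenerate character of its last $j\times j$ block. The $j$th \textbf{derivative} $\chi^{(j)}(u)$, for unipotent $u\in\GL_{m-j}(Q)$, is the mean of $\chi(uv)\overline{\theta_j(v)}$ over $v\in N_j$.

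We use three standard identities, see \cite{Gre55,Zel81}. For $x\in\GL_n(q)$,
\begin{gather}
\sum_{0\neq W=xW\leq\F_q^n}c(x|_W)=n,\label{eq:newtonH}\\
\mathcal P_m(\chi)=\sum_{j=1}^{m-1}(-1)^{j-1}\mathcal P_{m-j}(\chi^{(j)})+(-1)^{m-1}m\,\chi^{(m)}(1),\label{eq:newtonE}\\
\chi(1)=\sum_{j=1}^mD_j\,\chi^{(j)}(1),\qquad\text{where }D_j=\prod_{i=1}^{j-1}(Q^{m-i}-1).\label{eq:dimension}
\end{gather}
The first two are Newton's identities for the product given by parabolic induction. In \eqref{eq:newtonH} the trivial characters are the complete symmetric functions, and in \eqref{eq:newtonE} the Gelfand--Graev characters are the elementary symmetric functions, see also \cite[Theorem 10.7]{DL76}. The third is Fourier expansion along successive columns.

\begin{lemma}\label{lem:green}
Suppose that the restriction of $\chi$ to the unitriangular group is a real-valued, non-negative combination of irreducible characters.
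\begin{enumerate}
\item We have $-2\chi(1)\leq\mathcal P_m(\chi)\leq\chi(1)$.
\item If $Q\geq4$ and the trivial character does not occur, then $-\frac23\chi(1)\leq\mathcal P_m(\chi)\leq\frac2{15}\chi(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The hypothesis passes to each $\chi^{(j)}$, and the absence of the trivial character passes to $\chi^{(1)}$. The case $m=1$ is clear. For $m=2$, both claims follow from $\mathcal P_2(\chi)=\chi^{(1)}(1)-2\chi^{(2)}(1)$ and $\chi(1)=\chi^{(1)}(1)+(Q-1)\chi^{(2)}(1)$.

For $m\geq3$, we compare \eqref{eq:newtonE} and \eqref{eq:dimension} term by term, using induction. The terms with $j=1$ satisfy the claimed bounds. For $1<j<m$, we have $|\mathcal P_{m-j}(\chi^{(j)})|\leq2\chi^{(j)}(1)$, while $D_j\geq3$, and $D_j\geq15$ if $Q\geq4$. Finally, $m\leq D_m$, and $m\leq\frac2{15}D_m$ if $Q\geq4$.
\end{proof}

\begin{proposition}\label{prop:singer}
If $\psi$ is monotone on $\Gamma=\GL_k(q)$ or on $\Gamma=\SL_k(q)$, then $\sum_{x\in\Gamma}c(x)\psi(x)\geq0$.
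\end{proposition}
\begin{proof}
We may average $\psi$ under $\GL_k(q)$. Embed $\F_{q^k}^\times$ in $\GL_k(q)$, and put $S_e=\F_{q^e}^\times\cap\Gamma$ for $e\mid k$. Fix $d\mid k$, and put $Q=q^d$ and $m=k/d$. An element of degree $d$ has centraliser $\GL_m(Q)$. By Jordan decomposition and M\"obius inversion, the elements whose eigenvalues have degree $d$ contribute a positive multiple of
\[
\sum_{e\mid d}\mu(d/e)\,|S_e|\,\Psi_e,\qquad\text{where }\Psi_e=\mathcal P_m\bigl(u\mapsto\psi(uS_e)\bigr).
\]
Let $U\leq\GL_m(Q)$ be the unitriangular group. By Lemma \ref{lem:basic}(2) for $\psi_{S_e}$, we have $\psi(uS_e)=\psi(S_eU)-\chi(u)$. Here $\chi$ is as in Lemma \ref{lem:green}, the trivial character does not occur, and $\chi(1)\leq\psi(S_eU)$.

If $d=1$, then Lemma \ref{lem:green}(1) gives $\Psi_1\geq0$. If $d\geq2$, then $Q\geq4$, so $\Psi_d\geq\frac{13}{15}\psi(S_dU)$ and $0\leq\Psi_e\leq\frac53\psi(S_dU)$. It now suffices to show that $\sum|S_e|/|S_d|\leq\frac12$, where $e$ runs over the proper divisors of $d$. For $d=2$, this sum is at most $\gcd(2,q-1)/(q+1)\leq\frac12$. For $d\geq3$, the bound $|S_d|\geq(q^d-1)/(q-1)$ shows that it is at most $(q^{\lfloor d/2\rfloor+1}-q)/(q^d-1)\leq\frac12$.
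\end{proof}

\begin{theorem}\label{thm:linear}
The groups $\GL_n(q)$, $\SL_n(q)$ and $\mathrm{PSL}_n(q)$ are positive for all $n$ and $q$.
\end{theorem}
\begin{proof}
It suffices to treat $G=\SL_n(q)$, and we use induction on $n$. By \eqref{eq:newtonH}, the number $n\psi(G)$ is the sum, over $1\leq k\leq n$, of the mean of $c(x|_W)\psi(x)$ over the stabiliser $G_W$ of a $k$-dimensional subspace $W$. The term with $k=n$ is non-negative by Proposition \ref{prop:singer}. For $k<n$, the pointwise stabiliser $K$ of $W$ has an abelian normal subgroup with quotient $\SL_{n-k}(q)$, and $G_W/K\cong\GL_k(q)$. The $k$th term is $\psi(K)$ plus the mean of $c\,\psi_K$ over $\GL_k(q)$, and both summands are non-negative.
\end{proof}

\section{Groups of Lie type over large fields}

Let $\mathbf G$ be a simply connected simple algebraic group of rank $\ell$, with root system $\Phi$ and Steinberg endomorphism $F$. Let $q$ be the absolute value of the eigenvalues of $F$ on the weight lattice. Centralisers of semisimple elements are connected, and by Steinberg's theorems \cite[Theorems 3.4.1 \& 6.6.1]{Car85}, a connected reductive group has as many $F$-stable maximal tori as $F$-fixed unipotent elements. Hence
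\begin{equation}\label{eq:tori}
\sum_{x\in\mathbf G^F}\psi(x)=\sum_{\mathbf T}\sum_{s\in\mathbf T^F}\psi(s\,\mathcal U_s),
\end{equation}
where $\mathbf T$ runs over the $F$-stable maximal tori and $\mathcal U_s$ is the set of unipotent elements of $C_{\mathbf G}(s)^F$. The same formula holds in any $F$-stable Levi subgroup.

\begin{theorem}\label{thm:largeField}
There is an absolute constant $q_0$ such that $\mathbf G^F$ is positive whenever $q\geq\max(q_0,\ell^4)$.
\end{theorem}
\begin{proof}
We show that each inner sum in \eqref{eq:tori} is non-negative. Fix $s\in\mathbf T^F$, and let $\Psi$ be the set of roots which are trivial on $s$. Let $S\leq\mathbf T^F$ be the common kernel of $\Z\Phi\cap\R\Psi$, and put $C=\gen sS$. Up to conjugacy, $\Psi$ has a base which is a proper subset of the extended Dynkin diagram. As the coefficients of the highest root are at most $6$, the group $(\Z\Phi\cap\R\Psi)/\Z\Psi$ has order at most $6$, and so $[C:S]\leq6$.

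Let $X\subseteq C$ be the set of elements which generate $C/S$, and let $Y\subseteq X$ consist of those on which some root outside $\R\Psi$ is trivial. The sets $X\setminus Y$ obtained from the various $s$ partition $\mathbf T^F$, and all elements of $X\setminus Y$ have the same centraliser $\mathbf H$. So it suffices to show that the sum of $\psi(t\,\mathcal U_s)$ over $t\in X\setminus Y$ is non-negative.

Let $U$ be a maximal unipotent subgroup of $\mathbf H^F$. The regular unipotent elements form a proportion at least $1-\ell/q$ of $U$, and each lies in a unique Borel subgroup. Hence the distributions of conjugacy classes in $U$ and in $\mathcal U_s$ are within $\ell/q$ in total variation. For $C'\leq C$, we have $0\leq\psi(uC')\leq2\psi(C'U)$ for $u\in U$, and so
\[
|\psi(C'\mathcal U_s)-\psi(C'U)|\leq(2\ell/q)\,\psi(C'U),\qquad\psi(C'U)\leq\psi(CU).
\]
By M\"obius inversion in $C/S$, the sum over $X$ is at least $(\frac16-O(\ell/q))|C|\psi(CU)$. The set $Y$ is a union of sets of generators of cyclic groups. By M\"obius inversion in each of these, the sum over $Y$ is $O(\Lambda^2|Y|\psi(CU))$.

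It remains to bound $|Y|$. Let $\alpha\notin\R\Psi$ be a root, and put $e=|\alpha(S)|$. The character group of $\mathbf T^F$ is the cokernel of $F-1$ on the weight lattice. Thus $e\bar\alpha=(F-1)\bar\lambda$ for some weight $\lambda$, where the bar denotes projection orthogonal to $\R\Psi$. Choose simple roots so that some of them span $\R\Psi$. Since $\bar\lambda\neq0$, some other simple root has a non-zero coefficient in $\lambda$, and this has absolute value at least $1/(\ell+1)$. When the long roots have length one, the fundamental coweights have length $O(\ell^{1/2})$, so $\|\bar\lambda\|^{-1}=O(\ell^{3/2})$. As $F$ is $q$ times an isometry, we find that $1/e=O(\ell^{3/2}/q)$. Summing over the roots gives $|Y|/|C|=O(\ell^{7/2}/q)=O(q^{-1/8})$. Since $\Lambda=O(\log q)$, the theorem follows.
\end{proof}

\section{Classical groups of large dimension}

In this section, $G$ is one of $\SU_N(q)$, $\Sp_N(q)$ or $\Omega^\epsilon_N(q)$, in characteristic $p$, where $q$ is odd for orthogonal groups of odd dimension. Let $V$ be the natural module, let $I$ be its full isometry group, and let $n$ be its Witt index. We write $U$ for a Sylow $p$-subgroup of $G$, and $Q_j$ for the unipotent radical of the stabiliser of a totally singular $j$-space $W$. Averaging over $I$ changes neither $\psi(G)$ nor $\psi(U)$, so we take our monotone functions $\psi$ to be $I$-invariant. We put $\|\psi\|=\max_x|\psi(x)|$.

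For even $j$, we define an element $z_j\in G$ which acts on $W$ and a dual subspace, and acts trivially on their orthogonal complement. If $q$ is even, then $z_j=1$. If $q$ is odd, then $z_j$ is an element of a Singer torus of $\GL(W)$, of order $4$ in the symplectic case and of order $2$ otherwise. We call $j$ \textbf{balanced} if it is even and $n/4\leq j\leq n/2$. Our first goal is the following.

\begin{theorem}\label{thm:bound}
Suppose that $q\leq N^4$. Uniformly in $q$, $\psi$ and balanced $j$, as $N\to\infty$,
\[
\|\psi\|\leq N^{o(1)}\,\psi(\gen{z_j}Q_j).
\]
If $q$ is fixed, then also $\|\psi\|\leq N^{o(1)}\psi(U)$.
\end{theorem}

\subsection{Unipotent elements and involutions}

\begin{lemma}\label{lem:unipotent}
\leavevmode
\begin{enumerate}
\item If $j$ is balanced, then $\psi(U)\leq128\,\psi(Q_j)$.
\item For $x\in G$, we can write $x_p=v_1v_2v_3$ inside a $p$-subgroup of $C_G(x_{p'})$, with $(v_i-1)^3=0$.
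\end{enumerate}
\end{lemma}
\begin{proof}
The group $U$ is the semidirect product of $Q_n$ and a unitriangular group of degree $n$. A product of the simple root elements of a Jordan block, in any order, is again a single Jordan block. So every $u\in U$ is $I$-conjugate to a product $v_1v_2v_3$ in $U$, where $v_1\in Q_n$, and where $v_2$ and $v_3$ are products of root elements for roots $\epsilon_i-\epsilon_{i+1}$, with $i$ odd and even respectively. Applying this in each classical factor of the centraliser of $x_{p'}$ gives (2).

For a subset $J\subseteq\{1,\dots,n\}$ of size $j$, the roots which are positive on the indicator vector of $J$ give a conjugate of $Q_j$. Four such subsets cover $\{1,\dots,n\}$, so $v_1$ is a product of four elements of $Q_n$ which are conjugate into $Q_j$. Each of $v_2$ and $v_3$ is a product of two such elements of $U$, since any $j$ or fewer indices $i$ of the same parity lie in a set $J$ which avoids each $i+1$. By Lemma \ref{lem:basic}(2), we have $\psi(u)\leq8^2\cdot2\psi(Q_j)$.
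\end{proof}

We call $t\in G$ \textbf{terminal} if $t^2=1$, except in the symplectic case with $q$ odd, where we instead require that $t^2=-1$.

\begin{lemma}\label{lem:terminal}
Let $j$ be balanced. If $t$ is terminal, then $h(t)=O(\psi(\gen{z_j}Q_j))$. If $n\geq6p$, then $h(z_j)\leq2\psi(U)$.
\end{lemma}
\begin{proof}
If $q$ is even, then $h(t)\leq\psi(U)$ and Lemma \ref{lem:unipotent} applies. Let $q$ be odd. We claim that $t$ is a product of boundedly many $I$-conjugates of $z_j$ inside a $2$-group, so that $h(t)=O(h(z_j))$ by Lemma \ref{lem:factor}.

In the unitary and orthogonal cases, $t$ changes an even number of signs in an orthonormal set of size at least $N-1$, and every change of $2j$ signs is conjugate to $z_j$. (In the orthogonal case this uses the triviality of the spinor norm.) The claim follows, since every binary vector of even weight at most $2j$ is a sum of two vectors of weight $2j$. In the symplectic case, we work in the product of $n$ quaternion groups inside $\SL_2(q)^n$. Cover the $n$ coordinates by at most four sets of size $j$, all disjoint except the last. Place the quaternion $\mathrm j$ on the last set, and $\mathrm i$ on each of the others. These elements are conjugate to $z_j$. Their product has square $-1$, so it is conjugate to $t$.

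For the second statement, write $z_j$ as a sum of $j$ copies of an element $z$ acting on a hyperbolic plane, and note that $z$ is conjugate to $z^{-1}$. Arrange $p\lfloor n/p\rfloor$ hyperbolic planes in groups of $p$, and let $\sigma$ permute each group cyclically. Let $A$ be the product of the sum-zero subgroups of $\gen z^p$, one for each group. Then $\sigma A$ consists of conjugates of $\sigma$, and $A$ contains a conjugate of $z_j$. Hence $h(z_j)\leq\psi(A)\leq\psi(\sigma)\leq2\psi(U)$.
\end{proof}

\subsection{Reduction to terminal elements}
Assume that $q\leq N^4$ and that $N$ is large. We say that $x$ \textbf{reduces} to a set of elements if $h(x)\leq N^{o(1)}h(y)$ for some $y$ in that set. We have $\Lambda=O(\log N)$, and the number $\omega$ of primes dividing $2p(q+1)$ is $o(\log N)$. So a reduction may use boundedly many moves of the first kind below, and $O(\omega)$ moves of the second kind.
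\begin{itemize}
\item[(C)] If $x$ lies in a nilpotent subgroup $A$ normalised by $\sigma\in G$, replace $x$ by an element of $\sigma A$ (Proposition \ref{prop:coset}).
\item[(F)] Write $x_r$ as a bounded product in an $r$-subgroup of $C_G(x_{r'})$, and replace it by one of the factors (Lemma \ref{lem:factor}).
\end{itemize}
We have no control over which element is selected. When we describe $A$ as a subgroup of $I$, we mean its intersection with $G$. If $\sigma$ inverts $x$, then (C) with $A=\gen x$ reduces $x$ to elements with square $\sigma^2$. By Lemma \ref{lem:unipotent}(2), we can always reduce to Jordan blocks of size at most $3$.

We need one composite move. Let $\Gamma$ be $\GL_k(q)$ or $\GU_k(q)$, with group of scalars $Z$. Let $T\leq\Gamma$ be a Coxeter torus, and let $\sigma\in\Gamma$ have determinant one and permute the $k$ weight lines of this torus cyclically. Every element of $\sigma T$ is a cyclic matrix with characteristic polynomial $X^k-\lambda$, for some $\lambda\in Z$. Similar matrices in $\Gamma$ are conjugate \cite{Wal63}, so this element is conjugate into the monomial group $M=Z^k\rtimes\gen w$, where $w$ is a $k$-cycle. Choose a monomial matrix $\rho$ of determinant one whose permutation inverts $w$ and has order at most two. By Lemma \ref{lem:basic}, we have $h(y)\leq\psi(M)\leq\psi(\rho M)$ for $y\in M$, and we obtain the following.
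\begin{itemize}
\item[(M)] An element of a Coxeter torus reduces to direct sums of monomial matrices of size at most $2$, with entries in $Z$.
\end{itemize}
This move can be made on several summands at once, in the presence of a cyclic group acting on the complement or on a tensor factor. Indeed, we take the direct product of all the groups involved and intersect it with $G$. The elements $\sigma$ and $\rho$ still lie in $G$, because they have determinant one.

\begin{lemma}\label{lem:unitary}
Every element of $\SU_N(q)$ reduces to terminal elements.
\end{lemma}
\begin{proof}
Here $|Z|=q+1$.

\emph{Step 1: small blocks.} We reduce to Jordan blocks of size at most $3$. Up to $I$-conjugacy, $x$ is then an orthogonal sum of elements $s_i\otimes u_i$, where $s_i$ lies in a Coxeter torus and $u_i$ is unipotent of dimension at most $3$. By (M), we may assume that $x$ is a sum of blocks $a_i\otimes u_i$, where $a_i$ is monomial of size at most $2$. Every prime dividing the order of $x$ now divides $2p(q+1)$.

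\emph{Step 2: a large fixed subspace.} For each prime $r\mid q+1$, reserve a block on which the determinant of $x_r$ has the largest order, and call the other blocks free. Now take the primes $r\mid2p(q+1)$ in turn, and split the free blocks into two halves. Let $z$ agree with $x_r$ on the first half and be trivial elsewhere, except that on one reserved block it is a power of $x_r$, chosen so that $\det z=1$. Apply (F) to $x_r=z\cdot(z^{-1}x_r)$. The new $r$-part is trivial on one of the halves, and only this half remains free. In the end, $x$ is the identity on at least $(N/6-\omega)2^{-\omega}-1=N^{1-o(1)}$ blocks. We call their sum the \emph{spare space}. From now on, we correct determinants by scalars on spare lines.

\emph{Step 3: diagonal elements, for $q$ odd.} Each $u_i$ is inverted by a $2$-element of its unitary group. So some $2$-element of $G$ inverts $x_p$ and centralises $x_{p'}$, and (C) reduces $x$ to a semisimple element. We repeat Steps 1 and 2, now with each $u_i$ of dimension one. Then $x$ is a sum of monomial blocks of size at most $2$, and $x_{2'}$ is scalar on each block. Write $x_2=\tau d$, where $\tau$ is the underlying permutation matrix, corrected by a sign on a spare line, and $d$ is diagonal. By (F), we reduce to $x_{2'}\tau$ or $x_{2'}d$. Both are conjugate to diagonal matrices with entries in $Z$.

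\emph{Step 3$'$: diagonal elements, for $q$ even.} The eigenvalues of $x$ already lie in $Z$, as $|Z|$ is odd. We reduce again to Jordan blocks of size at most $3$, without altering the spare space. Fix $1\neq a\in Z$. On each block of size $3$, include in $A$ the Sylow $2$-subgroup of $\GU_3(q)$ which contains the unipotent part, and let $\sigma$ be $\diag(1,a,1)$ in a corresponding Witt basis. After (C), all Jordan blocks have size at most $2$.

If the number of blocks of size $2$ is odd, choose a transvection $t$ of the spare space. It is a product of commuting involutions $t_1,t_2$, each with two blocks of size $2$, because a Hermitian $2\times2$ matrix of rank one is a sum of two of rank two. Applying (F) to $x_2=(x_2t)t_1t_2$ makes the number even. Pair up these blocks, let $\sigma$ swap the members of each pair, and let $A$ be generated by $x_2$ and the scalars on the blocks outside the spare space. After (C), each pair has the form $\lambda(J_2\oplus J_2)$ with $\lambda\in Z$. Here $J_2\oplus J_2$ is a root element of a Levi subgroup $\GL_2(q^2)$ of $\GU_4(q)$, and $\diag(a,1)\in\GL_2(q^2)$ acts without fixed points on its root group. A final use of (C) gives a semisimple element with eigenvalues in $Z$.

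\emph{Step 4.} Now $x$ is diagonal. By Step 2, we may assume that $N^{1-o(1)}$ of its entries are $1$. Any interval of length greater than $2^\omega(q+1)/\varphi(q+1)$ contains an integer prime to $q+1$. So $x$ is supported on $k<N$ coordinates, for some $k$ prime to $q+1$. Let $A$ be the diagonal group of determinant one on these coordinates, and let $\sigma$ permute them cyclically. Then $\sigma A$ consists of conjugates of $\sigma$, so $x$ reduces to $\sigma$. Finally, $\sigma$ is inverted by a permutation matrix with square $1$, whose determinant can be corrected by a sign on a spare line.
\end{proof}

\begin{lemma}\label{lem:symplectic}
Every element of $\Sp_N(q)$ reduces to terminal elements.
\end{lemma}
\begin{proof}
If $q$ is even, then every element is inverted by an element with square $1$, by \cite{Gow81}. Let $q$ be odd. Every maximal torus lies in a product of groups $\SL_2(q^k)$, so every semisimple element is inverted by an element with square $-1$. A real element is inverted by a $2$-element, so it reduces to $2$-elements, and hence to terminal elements. By \cite{FZ82}, an element is real if each elementary divisor $(X\pm1)^{2m}$ has even multiplicity.

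Let $V_\pm$ be the $(\pm1)$-eigenspaces of $x_{p'}$, and factor $x_p$ on $V_\pm$ as in the proof of Lemma \ref{lem:unipotent}. The factors $v_2$ and $v_3$ lie in a general linear Levi subgroup, so they have even multiplicities. The factor $v_1$ is given by a symmetric matrix of size $\frac12\dim V_\pm$, and its rank is the multiplicity of $(X-1)^2$. A symmetric matrix of size at least two is a sum of three of even rank, since $\diag(d,0)=\diag(d/2,1)+\diag(d/2,-1)$. By (F), this proves the lemma unless $V_+$ or $V_-$ has dimension $2$.

In that case, write $x=x_0\oplus x_1$ on $V_0\perp V_1$, where $V_0$ is the sum of those spaces $V_\pm$ which have dimension $2$. We apply the case already proved to $\psi_{\gen{x_0}}$ on $\Sp(V_1)$. This reduces $x$ to an element $y\in\gen{x_0}\times\gen t$, where $t^2=-1$ on $V_1$. Decompose $V_1$ into $t$-invariant hyperbolic planes. Let $z$ agree with $y_2$, except on four pairs of planes, where it acts as $1$, $-1$, $y_2$ and $-y_2$ respectively. Both $z$ and $z^{-1}y_2$ have $(\pm1)$-eigenspaces of dimension at least $4$. So (F) returns us to the previous case.
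\end{proof}

\begin{lemma}\label{lem:orthogonal}
Every element of $\Omega^\epsilon_N(q)$ reduces to terminal elements.
\end{lemma}
\begin{proof}
Every element of a full orthogonal group is inverted in that group by an element with square $1$, by \cite{Won66,Gow81}. The group $I/G$ is elementary abelian of order at most $4$.

\emph{Case 1: $x$ is the identity on a non-degenerate subspace of dimension at least $4$.} Invert $x$ on the complement by an element with square $1$. We can multiply this by commuting reflections of the subspace to obtain an element of $G$, and then use (C).

\emph{Case 2: $x$ is an orthogonal sum of at least $40$ blocks $x_i$.} Let $t_i$ invert $x_i$, with $t_i^2=1$. After omitting at most two indices, the sum $\sigma$ of the $t_i$ lies in $G$. By (C) with $A=\prod_i\gen{x_i}$, we reduce to an element $y$ which has square $1$ on a non-degenerate summand of dimension at least $38$. An isometry with square $1$ is a sum of blocks of dimension at most $4$. So this summand splits into four invariant non-degenerate pieces, each of dimension at least $4$. Among the first three pieces there is a non-empty collection such that the element $z$, equal to $y$ on these pieces and to $1$ elsewhere, lies in $G$. Applying (F) to $y_2=(y_2z)z$ leads to Case 1.

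\emph{Case 3: the general case.} We reduce to Jordan blocks of size at most $3$, and decompose $x$ into orthogonally indecomposable blocks as in \cite{Wal63}. Blocks with eigenvalue $\pm1$ have dimension at most $6$. If Case 2 does not apply, then some block has dimension $2mk\geq N/40$, with $m\leq3$, and the centraliser of $x_{p'}$ on this block is $\GL_m(q^k)$ or $\GU_m(q^k)$. If $m>1$, then a diagonal element of determinant one in this group acts without fixed points on the unitriangular group, and (C) removes the unipotent part on the block. We may therefore assume that $x$ acts on a non-degenerate summand $B$, of dimension $2k'\geq N/120$, through a cyclic maximal torus $T$ of order $q^{k'}\pm1$.

If $k'$ is even, then $-1$ lies in the Weyl group of type $D_{k'}$. The corresponding coset of $T$ consists of involutions, and it meets $\Omega(B)$ because $T$ realises every spinor norm. So (C) reduces $x$ to an element with square $1$ on $B$. If $k'$ is odd, then $T$ is a Coxeter torus of a subgroup $\GL_{k'}(q)$ or $\GU_{k'}(q)$ of the isometry group of $B$, and we apply (M). Either way, we arrive at Case 2.
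\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
By Lemma \ref{lem:basic}(4) and Lemmas \ref{lem:unitary}--\ref{lem:orthogonal}, we have $\|\psi\|\leq N^{o(1)}h(t)$ for some terminal element $t$. Lemma \ref{lem:terminal} gives the first claim. Its proof shows that $h(t)=O(\psi(U)+h(z_j))$, so it also gives the second.
\end{proof}

\subsection{Removing one block}
The next proposition is an approximate analogue of the decompositions used for Theorems \ref{thm:alternating} and \ref{thm:linear}.

\begin{proposition}\label{prop:block}
There is a random subgroup $P\leq G$ such that
\[
|\psi(G)-\mathbb E\,\psi(P)|=O\left(\frac{\log N}{N}\right)\|\psi\|,
\]
and which has the following properties.
\begin{enumerate}
\item $P$ has a normal subgroup $Q\rtimes G'$ with abelian quotient. Here $G'$ is trivial or a classical group of the same kind on a non-degenerate subspace of dimension $N'<N$, and $Q$ is trivial or $I$-conjugate to some $Q_j$.
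\item The probability that $N'<\sqrt N$ is $O(N^{-1/2})$.
\item Each balanced $j$ occurs with probability at least $1/N$. In that event, $P$ contains a corresponding element $z_j$, which centralises $G'$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work in the simply connected group $\mathbf G^F$, which maps onto $G$. Choose $\mathbf T$ with probability proportional to $|\mathbf T^F|$, so that its type is a uniform element of the Weyl group. Choose $s\in\mathbf T^F$ uniformly, and choose a non-zero weight $\epsilon$ of $V$ uniformly. Let $\mathcal O$ be the orbit of $\epsilon$ under the permutation of the weights induced by $F$, together with its negatives in the symplectic and orthogonal cases. Write $|\mathcal O|=k$ in the unitary case and $|\mathcal O|=2k$ otherwise. Then $k$ is the length of the cycle through a given point in a random permutation of $N$ or $\lfloor N/2\rfloor$ points, so it is uniformly distributed.

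Let $\mathbf L$ be the Levi subgroup generated by $\mathbf T$ and the root groups not involving $\mathcal O$, and let $G'$ be the group of fixed points of its derived subgroup. Suppose that $k$ is even in the unitary case, or that the cycle is positive in the other cases. Then the weight lines of $\mathcal O$ span two dual totally singular subspaces of $V$, and we let $Q$ be the radical attached to one of them. Otherwise, we let $Q=1$. Put $P=\mathbf L^FQ$. Properties (1)--(3) follow from the distribution of $k$, as a cycle of less than full length is positive with probability $\frac12$.

Condition on $\mathbf L$ and on the weight line of $\epsilon$. Then $\mathbf T$ ranges over all $F$-stable maximal tori of $\mathbf L$, with probability proportional to $|\mathbf T^F|$. So \eqref{eq:tori} allows us to sample both $\mathbf G^F$ and $\mathbf L^F$ using the same element $s$. Suppose that $\epsilon(s)\neq\epsilon'(s)$ for all other weights $\epsilon'$ of $V$. Then $C_{\mathbf G}(s)=C_{\mathbf L}(s)$ and $C_Q(s)=1$. Hence both samples can be taken to be the same element $su$, and $suQ$ consists of conjugates of $su$.

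It remains to bound the probability that this supposition fails. On the subgroup of $\mathbf T^F$ where the weights outside $\mathcal O$ are trivial, $\epsilon$ takes at least $(q^k-1)/(q+1)$ values. On a coset of this subgroup, an equation $\epsilon=\epsilon'$ allows one value of $\epsilon$ if $\epsilon'\notin\mathcal O$, and at most $q^{k/2}+1$ values if $\epsilon'\in\mathcal O$. Given $k$, the probability of failure is therefore $O(\min(1,N2^{-k/2}))$. Its average over $k$ is $O(\log N/N)$.
\end{proof}

\begin{theorem}\label{thm:classical}
All but finitely many of the groups $\SU_N(q)$, $\Sp_N(q)$ and $\Omega_N^\epsilon(q)$ are positive.
\end{theorem}
\begin{proof}
Let $N_0$ be a large constant, and put $q_1=\max(q_0,N_0^4)$. We first show, by induction on $N$, that $G$ is positive whenever $q\geq q_1$. If $q\geq N^4$, then we apply Theorem \ref{thm:largeField} to the composition factors of $G$. Otherwise $N>N_0$, and we use Proposition \ref{prop:block}. By induction, $G'$ is positive, so $\psi(P)\geq0$. When $j$ is balanced, we have moreover
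\[
\psi(P)\geq\psi(\gen{z_j}QG')\geq\psi(\gen{z_j}Q)\geq N^{-o(1)}\|\psi\|,
\]
by Theorem \ref{thm:bound}. The probability of this event is bounded away from zero. Hence $\psi(G)\geq(N^{-o(1)}-O(\log N/N))\|\psi\|\geq0$, provided that $N_0$ is large enough.

Now fix $q<q_1$ and one of the three kinds of group. Here we have no base for the induction, so we measure the failure of positivity instead. Let $b_N\geq0$ be the least number such that $\psi(G)\geq-b_N\psi(U)$ for all $G$ of dimension $N$ and all monotone $\psi$. By Theorem \ref{thm:bound}, we have $b_N\leq N^{o(1)}$ for large $N$, and we may scale a non-zero $\psi$ so that $\psi(U)=1$.

If $N'\geq\sqrt N$, then we apply the definition of $b_{N'}$ to $\psi_Q$ on $G'$. Its mean over a Sylow $p$-subgroup is at most $1$, so
\[
\psi(P)\geq\psi(QG')\geq\psi(Q)-b_{N'}.
\]
If $N'<\sqrt N$, then we use $\psi(P)\geq-\|\psi\|\geq-N^{o(1)}$. When $j$ is balanced, we have $N'\geq N/2$, and $\psi(Q)\geq1/128$ by Lemma \ref{lem:unipotent}. Thus Proposition \ref{prop:block} gives a constant $\eta>0$ such that, for all large $N$,
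\[
b_N\leq\max\Bigl(0,\ \max_{\sqrt N\leq N'<N}b_{N'}-\eta\Bigr).
\]
It follows that $b_N$ is eventually bounded, and that $\beta=\limsup b_N$ satisfies $\beta\leq\max(0,\beta-\eta)$. Hence $\beta=0$, and the same inequality then shows that $b_N=0$ for all large $N$. As there are only finitely many $q<q_1$, this completes the proof.
\end{proof}

\begin{corollary}\label{cor:main}
All but finitely many finite simple groups are positive. Every finite group which has none of the exceptions as a composition factor is a Borsuk--Ulam group.
\end{corollary}
\begin{proof}
By the classification, all but finitely many non-abelian finite simple groups are alternating or of Lie type. The alternating and classical groups are covered by Theorems \ref{thm:alternating}, \ref{thm:linear} and \ref{thm:classical}. The exceptional groups have bounded rank, so all but finitely many of them are covered by Theorem \ref{thm:largeField}. The second statement follows from closure under extensions and Proposition \ref{prop:translation}.
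\end{proof}

\end{document}
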